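\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{remark}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{corollary}{\indent Corollary}
\newtheorem*{remark}{\indent Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title{The Sharply $3$-Transitive Subsets of $\PGaL(2,q)$\\ and Finite Minkowski Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a prime power. We determine all sharply $3$-transitive subsets of $\PGaL(2,q)$ and show that they give only the known finite Minkowski planes. This completes the classification of the finite sharply $3$-transitive sets of permutations that contain the identity and generate a group not containing the alternating group. We also determine the $3$-transitive subsets of $\PGaL(2,q)$ of every index and, for non-prime $q\ge 25$, the exact size of the largest permutation code of minimum distance at least $q-1$ in $\PGaL(2,q)$ that lies in no sharply $3$-transitive subset of this group.
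\end{abstract}

\begin{IEEEkeywords}
Group characters, Minkowski planes, permutation codes, projective semilinear group, quadratic character, sharply $3$-transitive sets
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{L}{et} $\Omega$ be a finite set with $n\ge 3$ elements. By a triple we mean an ordered triple of distinct points of $\Omega$. A set $S$ of permutations of $\Omega$ is called $3$-transitive of index $\lambda$ if
$$\#\{s\in S:\ s(\alpha)=\beta\}=\lambda$$
for any two triples $\alpha$ and $\beta$. If $\lambda=1$, then $S$ is called sharply $3$-transitive. In this case the graphs of the members of $S$ are the circles of a Minkowski plane of order $n-1$ on $\Omega\times\Omega$, and every finite Minkowski plane arises in this way. Two sets $S$ and $S'$ are equivalent if $S'=\varphi S\varphi'$ for some bijections $\varphi$ and $\varphi'$. Equivalent sets give isomorphic planes.

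These sets are also optimal permutation codes. Throughout, a \emph{code} is a set of permutations of $\Omega$ in which two distinct members agree in at most two points, so that its minimum Hamming distance is at least $n-2$. A code has at most $n(n-1)(n-2)$ members, and equality holds exactly when it is sharply $3$-transitive.

Let $q=p^f$, where $p$ is a prime, and let $\Omega=\F_q\cup\{\infty\}$. For any automorphisms $\sigma,\tau$ of $\F_q$, put
\begin{equation}\label{eq:known}
K(\sigma,\tau)=\PSL(2,q)\,\sigma\ \cup\ \big(\PGL(2,q)\setminus\PSL(2,q)\big)\,\tau .
\end{equation}
For odd $q$, this set consists of the maps
$$x\mapsto\frac{ax^{\sigma}+b}{cx^{\sigma}+d}\quad\text{with }\eta(ad-bc)=1,\qquad
x\mapsto\frac{ax^{\tau}+b}{cx^{\tau}+d}\quad\text{with }\eta(ad-bc)=-1,$$
where $\eta$ is the quadratic character of $\F_q$. For even $q$, the second part of (\ref{eq:known}) is empty. Every known finite sharply $3$-transitive set is equivalent to some $K(\sigma,\tau)$, and it is a long-standing problem whether there are others.

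The problem has been solved under various additional hypotheses. Zassenhaus \cite{zassenhaus} classified the finite sharply $3$-transitive groups. Heise \cite{heise} proved that a Minkowski plane of even order is Miquelian, that is, it comes from $\PGL(2,q)$. Chen and Kaerlein \cite{chen} obtained the same conclusion for planes of odd order with a Desarguesian derived plane. Later, Wilbrink \cite{wilbrink} showed that a finite Minkowski plane is a known one if its automorphism group is transitive on pairs of non-parallel points. For higher transitivity, Bonisoli and Quattrocchi \cite{bonisoli} proved that a finite sharply $d$-transitive set with $d\ge4$ is a group if it contains the identity and is closed under inversion.

A second approach assumes no symmetry of $S$ and asks instead which groups can contain it. Put
$$\Pi(S)=\langle s^{-1}s':\ s,s'\in S\rangle .$$
Geometrically, $\Pi(S)$ is generated by the projections of one generator of the plane onto itself along pairs of circles. For sharply $2$-transitive sets, this approach was developed by Lorimer \cite{lorimer} and O'Nan \cite{onan}, and then by Grundh\"ofer and M\"uller \cite{gm} and by M\"uller and Nagy \cite{mn}. Their non-existence theorems apply to point stabilizers. For a sharply $3$-transitive set $S$, they leave two possibilities: either $\Pi(S)$ contains the alternating group $\Alt(\Omega)$, or $\Pi(S)$ is a subgroup of $\PGaL(2,q)$. The latter group does contain sharply $3$-transitive sets, and the question is whether the field automorphisms can be distributed over the linear fractional maps in any way other than (\ref{eq:known}). To our knowledge, this has not been decided for general $q$. For sharply $2$-transitive sets of maps $x\mapsto ax^\sigma+b$ there are many such distributions, and they give the generalized Andr\'e planes.

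We answer this question for every $q$: the sets (\ref{eq:known}) are the only sharply $3$-transitive subsets of $\PGaL(2,q)$. Consequently, a finite Minkowski plane is a known one whenever $\Pi(S)$ does not contain $\Alt(\Omega)$. We do not settle the case $\Pi(S)\supseteq\Alt(\Omega)$, so the unrestricted problem remains open. The use of characters to constrain sharply transitive sets is due to O'Nan \cite{onan}, and our counting is a form of the Delsarte--Hoffman eigenvalue method, which was applied to $\PGL(2,q)$ by Meagher and Spiga \cite{ms}. The additional ingredient is a lower bound, nearly optimal for large $q$, on the dimension of the space fixed by the field automorphisms in a representation of $\PGaL(2,q)$.

Section \ref{sec:pre} fixes the notation and collects the results that we quote. Section \ref{sec:fixed} proves the bound on fixed vectors. Section \ref{sec:sharp} classifies the $3$-transitive subsets of $\PGaL(2,q)$ of every index. Section \ref{sec:codes} describes the large codes in this group. Section \ref{sec:all} treats all sets $S$ with $\Pi(S)\not\supseteq\Alt(\Omega)$, and Section \ref{sec:end} summarizes the results.

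\section{Preliminaries}\label{sec:pre}

Permutations are composed from right to left. Until the end of Section \ref{sec:codes}, we write
$$N=\PSL(2,q),\quad G=\PGL(2,q),\quad C=\mathrm{Aut}(\F_q),\quad \Gamma=\PGaL(2,q)=G\rtimes C.$$
These groups act on $\Omega=\F_q\cup\{\infty\}$, with $C$ fixing $\infty$. The group $C$ is cyclic of order $f$, and $G$ is sharply $3$-transitive of order $q^3-q$. The index $[G:N]$ is $2$ for odd $q$ and $1$ for even $q$. Hence $\Gamma/N\cong (G/N)\times C$ is abelian. In particular,
\begin{equation}\label{eq:conj}
xsx^{-1}\in Ns=sN\qquad\text{for all }x,s\in\Gamma .
\end{equation}

\begin{lemma}\label{lem:agree}
Let $s\in\Gamma$ and $x\in G$. The elements of $\Gamma$ that agree with $s$ on the triple $\big(x(0),x(1),x(\infty)\big)$ are the $f$ elements $sxcx^{-1}$ with $c\in C$. Every triple is obtained from exactly one $x\in G$.
\end{lemma}
\begin{proof}
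The second assertion is the sharp $3$-transitivity of $G$. It implies that the stabilizer of $(0,1,\infty)$ in $\Gamma$ has order $|\Gamma|/|G|=f$, so this stabilizer is $C$. Thus the stabilizer of $\big(x(0),x(1),x(\infty)\big)$ is $xCx^{-1}$.
\end{proof}

For $b\in\F_q$, let $t_b\in N$ be the translation $y\mapsto y+b$, and put $U=\{t_b:\ b\in\F_q\}$. The characters of $U$ are
$$\mu_a(t_b)=\exp\big(2\pi i\,\mathrm{Tr}(ab)/p\big),\qquad a\in\F_q,$$
where $\mathrm{Tr}$ is the trace from $\F_q$ to $\F_p$. The following facts are read from the character table of $G$.

\begin{lemma}[{\cite[Section 5.2]{fh}}]\label{lem:table}
Let $q\ge4$ and let $\psi$ be an irreducible complex character of $G$ whose kernel does not contain $N$. Then
\begin{enumerate}
\item $\psi(1)\in\{q-1,q,q+1\}$;
\item $\psi(t_b)=\psi(1)-q$ for all $b\in\F_q^*$;
\item $|\psi(w)|\le2$ for all $w\in G\setminus\{1\}$.
\end{enumerate}
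\end{lemma}

\begin{remark}
For $a\ne0$, it follows from 2) that $\mu_a$ occurs in $\psi|_U$ with multiplicity $\big(\psi(1)-(\psi(1)-q)\big)/q=1$.
\end{remark}

The next three results are needed only in Section \ref{sec:all}. The first two depend on the classification of finite simple groups.

\begin{theorem}[{\cite[Sections 7.3 and 7.4]{cameron}}]\label{thm:list}
A $3$-transitive group of finite degree $n$ that does not contain the alternating group of degree $n$ is permutation isomorphic to one of the following:
\begin{enumerate}
\item a subgroup of $\PGaL(2,q)$, with $n=q+1$;
\item $\mathrm{AGL}(d,2)$ with $n=2^d\ge8$, or $2^4{:}A_7$ with $n=16$;
\item $M_{11}$ with $n=11$ or $12$, $M_{12}$ with $n=12$, $M_{22}$ or $M_{22}{:}2$ with $n=22$, or $M_{23}$ with $n=23$;
\item $M_{24}$ with $n=24$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Section 1]{gm}, building on \cite{lorimer,onan}}]\label{thm:gm}
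Let $H$ be an almost simple permutation group of finite degree $m\notin\{23,24\}$ that does not contain the alternating group of degree $m$. Then $H$ has no sharply $2$-transitive subset.
\end{theorem}

\begin{theorem}[{\cite{mn}}]\label{thm:mn}
The group $M_{22}$, acting on $22$ points, has no sharply transitive subset.
\end{theorem}

\section{The Fixed Vectors of the Field Automorphisms}\label{sec:fixed}

In this section, we assume that $f\ge2$. Put
$$\gamma=\#\{a\in\F_q:\ \F_p(a)=\F_q\},\qquad \kappa=\frac{\gamma}{q+1},$$
and let $r$ be the order of the largest proper subfield of $\F_q$.

\begin{lemma}\label{lem:kappa}
We have $0<\kappa<1$ and $1-\kappa\le 2r/(q+1)$. If $q\ge25$, then $\kappa\ge 3/4$.
\end{lemma}
\begin{proof}
A primitive element generates $\F_q$, so $0<\gamma\le q$. The proper subfields have distinct orders, so together they contain at most $p+p^2+\cdots+r<2r$ elements. Hence $q+1-\gamma\le2r$. If $q\ge64$, then $1-\kappa\le2\sqrt q/(q+1)\le16/65<1/4$. The remaining values are $q=25,27,32,49$, for which $\kappa=\frac{20}{26},\frac{24}{28},\frac{30}{33},\frac{42}{50}$, respectively.
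\end{proof}

For a $\Gamma$-module $V$ and a subgroup $H\le\Gamma$, we denote by $V^H$ the space of vectors fixed by $H$.

\begin{lemma}\label{lem:fixed}
Let $V$ be an irreducible complex $\Gamma$-module on which $N$ acts non-trivially. Then
$$f\dim V^C\ge\kappa\dim V .$$
\end{lemma}
\begin{proof}
Since $N$ is normal in $\Gamma$, the space $V^N$ is a proper submodule, so $V^N=0$. Write $V$ as a direct sum of $m$ irreducible $G$-modules. Then $N$ acts non-trivially on each of them. By Lemma \ref{lem:table} and the remark after it, we have $\dim V\le(q+1)m$, and the space
$$V_a=\{v\in V:\ t_bv=\mu_a(t_b)v\ \text{for all }b\in\F_q\}$$
has dimension $m$ for every $a\ne0$. Moreover, $V=\bigoplus_{a\in\F_q}V_a$.

Let $c\in C$ and $v\in V_a$. Since $t_bc=c\,t_{c^{-1}(b)}$ and the trace is invariant under $C$, we have
$$t_b(cv)=\mu_a\big(t_{c^{-1}(b)}\big)\,cv=\mu_{c(a)}(t_b)\,cv .$$
Thus $cV_a=V_{c(a)}$. Now let $\F_p(a)=\F_q$. Then $a\ne0$, and the $f$ elements $c(a)$ are distinct. Hence $v\mapsto\sum_{c\in C}cv$ is an injective linear map from $V_a$ into $V^C\cap\bigoplus_{c\in C}V_{c(a)}$. Such elements $a$ form $\gamma/f$ orbits under $C$, and different orbits involve different summands $V_a$. Therefore
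$$f\dim V^C\ge\gamma m\ge\frac{\gamma}{q+1}\dim V .$$
\end{proof}

Let $W$ be the space of complex functions on $\Gamma$, with inner product $\langle u,v\rangle=\sum_{s\in\Gamma}u(s)\overline{v(s)}$. Let $W_0$ be the subspace of functions that are constant on every coset of $N$, and let $W_1$ be its orthogonal complement. For $u\in W$, we write $u=u_0+u_1$ with $u_i\in W_i$. Thus $u_0(s)$ is the mean of $u$ over $Ns$. Define an operator $T$ on $W$ by
\begin{equation}\label{eq:T}
(Tu)(s)=\frac1{|G|}\sum_{x\in G}\sum_{c\in C}u(sxcx^{-1}).
\end{equation}

\begin{lemma}\label{lem:T}
The spaces $W_0$ and $W_1$ are invariant under $T$. For any $u\in W$, we have
$$(Tu_0)(s)=\sum_{c\in C}u_0(sc)\qquad\text{and}\qquad\langle Tu_1,u_1\rangle\ge\kappa\,\|u_1\|^2 .$$
\end{lemma}
\begin{proof}
Let $\Gamma$ act on $W$ by $(gu)(s)=u(sg)$. This action is unitary and $W_0=W^N$, so $W_0$ and $W_1$ are submodules. The operator $T$ is the action of the element
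$$z=\frac1{|G|}\sum_{x\in G}\sum_{c\in C}xcx^{-1}$$
of the group algebra. This proves the invariance, and the formula for $Tu_0$ follows from (\ref{eq:conj}).

The element $z$ commutes with $G$ by construction. It also commutes with $C$, because $C$ is abelian and normalizes $G$. Hence $z$ is central. By Schur's lemma, it acts as a scalar on any irreducible module $V$. If $\chi$ is the character of $V$, then taking traces shows that this scalar is
$$\frac1{\chi(1)}\sum_{c\in C}\chi(c)=\frac{f\dim V^C}{\dim V}.$$
The space $W_1$ is an orthogonal sum of irreducible modules, and $N$ acts non-trivially on each of them since $W_1\cap W^N=0$. By Lemma \ref{lem:fixed}, the corresponding scalars are all at least $\kappa$.
\end{proof}

\section{The Sharply $3$-Transitive Subsets of $\PGaL(2,q)$}\label{sec:sharp}

We first solve the defining equations with arbitrary complex weights. Here $q$ is any prime power.

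\begin{theorem}\label{thm:weights}
Let $u$ be a complex function on $\Gamma$ and let $\lambda\in\mathbb{C}$. The following conditions are equivalent:
\begin{enumerate}
\item $\sum_{s:\,s(\alpha)=\beta}u(s)=\lambda$ for any two triples $\alpha$ and $\beta$;
\item $u$ is constant on every coset of $N$, and $\sum_{c\in C}u(gc)=\lambda$ for every $g\in G$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:agree}, condition 1) states that
\begin{equation}\label{eq:cosets}
\sum_{c\in C}u(sxcx^{-1})=\lambda\qquad\text{for all }s\in\Gamma,\ x\in G.
\end{equation}
Assume 2). By (\ref{eq:conj}), the left side of (\ref{eq:cosets}) equals $\sum_{c\in C}u(sc)$. This is $\lambda$, because $sC=gC$ for some $g\in G$.

Conversely, assume (\ref{eq:cosets}). If $f=1$, then $u$ is identically $\lambda$ and 2) holds. Let $f\ge2$. Averaging (\ref{eq:cosets}) over $x$, we see that $Tu$ is constant, so $Tu\in W_0$. By Lemma \ref{lem:T}, we have $Tu_1=Tu-Tu_0\in W_0\cap W_1=0$, and then $\kappa\|u_1\|^2\le0$. Since $\kappa>0$, we obtain $u=u_0$. The second part of 2) is the case $x=1$ of (\ref{eq:cosets}).
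\end{proof}

\begin{corollary}\label{cor:index}
A subset of $\Gamma$ is $3$-transitive of index $\lambda$ if and only if it has the form
$$N\Lambda_1\cup(G\setminus N)\Lambda_2,\qquad \Lambda_1,\Lambda_2\subseteq C,\quad \#\Lambda_1=\#\Lambda_2=\lambda .$$
\end{corollary}
\begin{proof}
The cosets of $N$ are the sets $Nc$ and, for odd $q$, the sets $(G\setminus N)c$, where $c\in C$. Apply Theorem \ref{thm:weights} to the indicator function of the subset. Condition 2) says that the subset is a union of cosets containing exactly $\lambda$ cosets of each kind.
\end{proof}

The case $\lambda=1$ gives the classification announced in the introduction.

\begin{theorem}\label{thm:sharp}
For every prime power $q=p^f$, the sharply $3$-transitive subsets of $\PGaL(2,q)$ are exactly the sets $K(\sigma,\tau)$ with $\sigma,\tau\in C$. There are $f^2$ of them if $q$ is odd, and $f$ of them if $q$ is even.
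\end{theorem}

\begin{remark}
Theorem \ref{thm:weights} also applies to probability distributions. A random element of $\PGaL(2,q)$ that maps every triple to a uniformly distributed triple must have a distribution invariant under $\PSL(2,q)$.
\end{remark}

\section{The Large Codes in $\PGaL(2,q)$}\label{sec:codes}

In this section, we show that a code in $\Gamma$ of nearly maximum size lies in one of the sets $K(\sigma,\tau)$. There is nothing to prove when $f=1$, so we again assume that $f\ge2$. We begin with codes in the subgroup $NC$.

\begin{lemma}\label{lem:main}
Let $A\subseteq NC$ be a code and put $\Delta=|N|-\#A$. Then there exists $\sigma\in C$ such that
$$\#(N\sigma\setminus A)\le\frac{\Delta}{\kappa}.$$
In particular, $\Delta\ge0$ and $\#(A\setminus N\sigma)\le(\kappa^{-1}-1)\Delta$.
\end{lemma}
\begin{proof}
We may assume that $A\ne\emptyset$. Let $u$ be the indicator function of $A$, and put
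$$a_c=\frac{\#(A\cap Nc)}{|N|}\quad(c\in C),\qquad \delta=\sum_{c\in C}a_c=\frac{\#A}{|N|}.$$
If $s\in A$, $x\in G$ and $c\ne1$, then $sxcx^{-1}\notin A$ by Lemma \ref{lem:agree}. Hence $(Tu)(s)=1$ for all $s\in A$, and
$$\langle Tu,u\rangle=\delta|N| .$$
The function $u_0$ equals $a_c$ on $Nc$ and vanishes outside $NC$. By Lemma \ref{lem:T}, $Tu_0$ equals $\delta$ on $NC$. It follows that
$$\langle Tu_0,u_0\rangle=\delta^2|N|,\qquad
\|u_1\|^2=\|u\|^2-\|u_0\|^2=\Big(\delta-\sum_{c\in C}a_c^2\Big)|N| .$$
Choose $\sigma$ such that $a_\sigma$ is largest. Since $\langle Tu,u\rangle=\langle Tu_0,u_0\rangle+\langle Tu_1,u_1\rangle$, Lemma \ref{lem:T} gives
$$\delta-\delta^2\ge\kappa\Big(\delta-\sum_{c\in C}a_c^2\Big)\ge\kappa\delta(1-a_\sigma).$$
Multiplying by $|N|/(\kappa\delta)$ proves the first inequality. The last one follows from $\#(A\setminus N\sigma)=\#(N\sigma\setminus A)-\Delta$.
\end{proof}

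Now let $A\subseteq\Gamma$ be any code. If $q$ is even, then $\Gamma=NC$. If $q$ is odd, we fix $g_0\in G\setminus N$ and write
\begin{equation}\label{eq:split}
A=A^+\cup g_0A^-,\qquad A^+,A^-\subseteq NC .
\end{equation}
Then $A^+$ and $A^-$ are codes, $K(\sigma,\tau)=N\sigma\cup g_0N\tau$, and
\begin{equation}\label{eq:sum}
q^3-q-\#A=\big(|N|-\#A^+\big)+\big(|N|-\#A^-\big).
\end{equation}
Applying Lemma \ref{lem:main} to $A$ for even $q$, and to both $A^+$ and $A^-$ for odd $q$, we obtain the following result.

\begin{theorem}\label{thm:stable}
Let $A\subseteq\Gamma$ be a code with $\#A=q^3-q-\Delta$. Then there exist $\sigma,\tau\in C$ such that
$$\#\big(A\setminus K(\sigma,\tau)\big)\le\frac{q+1-\gamma}{\gamma}\,\Delta .$$
\end{theorem}

By Lemma \ref{lem:kappa}, the factor in front of $\Delta$ is $O(q^{-1/2})$. We next determine how large $\Delta$ must be before any exceptional element can occur. Put
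$$k=\frac{q^3-q}{r^3-r},\qquad X_c=\{xcx^{-1}:\ x\in G\}\subseteq Nc\quad(c\in C).$$

\begin{lemma}\label{lem:class}
Let $c\in C\setminus\{1\}$ and let $r_c$ be the order of its fixed field. Then
$$\#X_c=\frac{q^3-q}{r_c^3-r_c},\qquad k\le\#X_c\le\frac{|N|}{6}.$$
If $q\ge25$, then $\#(wX_c\cap X_c)\le\frac14\#X_c$ for every $w\in N\setminus\{1\}$.
\end{lemma}
\begin{proof}
For $x\in G$, the element $cxc^{-1}\in G$ maps $0,1,\infty$ to $c(x(0)),c(x(1)),c(x(\infty))$. Hence $x$ commutes with $c$ if and only if $x(0),x(1),x(\infty)$ are among the $r_c+1$ fixed points of $c$. There are $r_c^3-r_c$ such elements, which gives $\#X_c$. The lower bound follows from $r_c\le r$. For the upper bound, note that $r_c^3-r_c\ge6$ and $|N|=|G|$ if $q$ is even, while $r_c^3-r_c\ge24$ and $|N|=|G|/2$ if $q$ is odd.

Let $v$ be the indicator function of $X_c$. Since $X_c$ is invariant under conjugation by $G$, the number $\#(wX_c\cap X_c)$ depends only on the conjugacy class of $w$ in $G$. Thus it equals $\langle Lv,v\rangle$, where
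$$(Lv)(s)=\frac1{|G|}\sum_{x\in G}v(xw^{-1}x^{-1}s).$$
Regard $W$ as a unitary $G$-module under $(gu)(s)=u(g^{-1}s)$. The space of vectors fixed by $N$ is again $W_0$. On an irreducible submodule with character $\psi$, the operator $L$ acts as the scalar $\psi(w)/\psi(1)$. Hence $L$ is the identity on $W_0$, and by Lemma \ref{lem:table} it has norm at most $2/(q-1)$ on $W_1$. Since $X_c$ lies in a single coset of $N$, we have $\|v_0\|^2=(\#X_c)^2/|N|$. Therefore, for $q\ge25$,
$$\langle Lv,v\rangle\le\frac{(\#X_c)^2}{|N|}+\frac{2}{q-1}\#X_c\le\Big(\frac16+\frac1{12}\Big)\#X_c=\frac14\#X_c .$$
\end{proof}

For $s\in NC\setminus N$, let $D(s)$ be the set of elements of $G$ that agree with $s$ in at least three points. If $s\in Nc$, then Lemma \ref{lem:agree} and (\ref{eq:conj}) give
\begin{equation}\label{eq:D}
D(s)=sX_{c^{-1}}\subseteq N .
\end{equation}
In particular, $\#D(s)\ge k$.

\begin{lemma}\label{lem:two}
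Assume that $q\ge25$. If $s,s'\in NC\setminus N$ are distinct, then $\#\big(D(s)\cup D(s')\big)\ge\frac{11}{8}k$.
\end{lemma}
\begin{proof}
Write $D(s)=sX$ and $D(s')=s'Y$ as in (\ref{eq:D}). Put $h=s'^{-1}s\ne1$ and
$$j=\#\big(D(s)\cap D(s')\big)=\#(hX\cap Y).$$
The stabilizer in $G$ of a point of $\Omega$ fixes no other point, so only the identity permutation commutes with all of $G$. Hence there exists $x\in G$ such that $h'=xhx^{-1}\ne h$. By (\ref{eq:conj}), the element $w=h'^{-1}h$ lies in $N\setminus\{1\}$. Since $X$ and $Y$ are invariant under conjugation by $x$, we also have $\#(h'X\cap Y)=j$. Lemma \ref{lem:class} now gives
$$2j-\#Y\le\#(hX\cap h'X)=\#(wX\cap X)\le\tfrac14\#X .$$
It follows that
$$\#\big(D(s)\cup D(s')\big)=\#X+\#Y-j\ge\tfrac78\#X+\tfrac12\#Y\ge\tfrac{11}8k .$$
\end{proof}

\begin{theorem}\label{thm:second}
Let $q\ge25$ be a prime power that is not a prime, and let $r$ be the order of the largest proper subfield of $\F_q$. The largest size of a code in $\PGaL(2,q)$ that is contained in none of the sets $K(\sigma,\tau)$ is
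$$q^3-q-\frac{q^3-q}{r^3-r}+1 .$$
\end{theorem}
\begin{proof}
Choose $c\in C$ whose fixed field has order $r$, and put $A=\big(G\setminus D(c)\big)\cup\{c\}$. This is a code, and $\#A=q^3-q-k+1$ by (\ref{eq:D}) and Lemma \ref{lem:class}. Since $k<|N|$, it meets both $N$ and $Nc$. Hence it lies in no $K(\sigma,\tau)$.

For the upper bound, recall that both terms on the right side of (\ref{eq:sum}) are non-negative. By (\ref{eq:split}), it therefore suffices to show that $\Delta=|N|-\#A\ge k-1$ for any code $A\subseteq NC$ that is not contained in a single coset of $N$. Take $\sigma$ as in Lemma \ref{lem:main} and replace $A$ by $\sigma^{-1}A$. Then $\#(N\setminus A)\le\Delta/\kappa$, the set $A\setminus N$ is non-empty, and $D(s)\subseteq N\setminus A$ for every $s\in A\setminus N$.

\noindent\textbf{Case 1.} If $A\setminus N=\{s\}$, then $\Delta=\#(N\setminus A)-1\ge\#D(s)-1\ge k-1$.

\noindent\textbf{Case 2.} If $\#(A\setminus N)\ge2$, then by Lemma \ref{lem:kappa} and Lemma \ref{lem:two},
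$$\Delta\ge\kappa\,\#(N\setminus A)\ge\frac34\cdot\frac{11}8k>k .$$
\end{proof}

\begin{remark}
For $q\in\{4,8,9,16\}$, the same argument with a single element $s\in A\setminus N$ gives the upper bound $q^3-q-\kappa k$. We do not determine the exact value in these four cases.
\end{remark}

\section{The Sharply $3$-Transitive Sets $S$ with $\Pi(S)\not\supseteq\Alt(\Omega)$}\label{sec:all}

We now return to an arbitrary finite set $\Omega$ with $n\ge3$ elements.

\begin{theorem}\label{thm:all}
Let $S$ be a sharply $3$-transitive set on $\Omega$ such that $\Pi(S)$ does not contain $\Alt(\Omega)$. Then $q=n-1$ is a prime power, and $S$ is equivalent to $K(1,\tau)$ for some automorphism $\tau$ of $\F_q$.
\end{theorem}
\begin{proof}
Replacing $S$ by $s_0^{-1}S$ for some $s_0\in S$ does not change $\Pi(S)$, so we may assume that $1\in S$. Then $S\subseteq\Pi(S)$. Hence $\Pi(S)$ is $3$-transitive, and it is one of the groups in Theorem \ref{thm:list}. The members of $S$ that fix a given point form a sharply $2$-transitive set on the other $n-1$ points. Likewise, those that fix two given points form a sharply transitive set on the other $n-2$ points.

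For the groups in 2) and 3) of Theorem \ref{thm:list}, the point stabilizers and their degrees are as follows:
$$\begin{array}{c|cccccccc}
\Pi(S)&\mathrm{AGL}(d,2)&2^4{:}A_7&M_{11}&M_{11}&M_{12}&M_{22}&M_{22}{:}2&M_{23}\\ \hline
\text{stabilizer}&\mathrm{GL}(d,2)&A_7&M_{10}&\PSL(2,11)&M_{11}&\PSL(3,4)&\mathrm{P\Sigma L}(3,4)&M_{22}\\
n-1&2^d-1&15&10&11&11&21&21&22
\end{array}$$
Each stabilizer is almost simple, has degree different from $23$ and $24$, and does not contain the alternating group of that degree. Thus Theorem \ref{thm:gm} excludes these groups. In $M_{24}$, the pointwise stabilizer of two points is $M_{22}$, so Theorem \ref{thm:mn} excludes 4).

It follows that $n=q+1$ and, after relabelling the points, $S\subseteq\PGaL(2,q)$. By Theorem \ref{thm:sharp}, we have $S=K(\sigma,\tau)$ for some $\sigma$ and $\tau$. Since $1\in S$, we have $\sigma=1$.
\end{proof}

\begin{remark}
Conversely, $\Pi\big(K(1,\tau)\big)\le\PGaL(2,q)$, and for $q\ge5$ this group does not contain the alternating group of degree $q+1$. Hence, for orders at least $5$, the condition $\Pi(S)\not\supseteq\Alt(\Omega)$ characterizes the known finite Minkowski planes.
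\end{remark}

\section{Conclusion}\label{sec:end}

We studied the $3$-transitive subsets of $\PGaL(2,q)$ by bounding the number of independent vectors that the field automorphisms fix in its representations. For every prime power $q$, we proved that a sharply $3$-transitive subset $S$ of this group satisfies
$$S=\begin{cases}
\PGL(2,q)\,\sigma&\text{if $q$ is even},\\
\PSL(2,q)\,\sigma\cup\big(\PGL(2,q)\setminus\PSL(2,q)\big)\,\tau&\text{if $q$ is odd},
\end{cases}$$
where $\sigma$ and $\tau$ are automorphisms of $\F_q$. Thus the field automorphism attached to a member of $S$ can depend only on the quadratic character of its determinant. For non-prime $q\ge25$, we also showed that every code in $\PGaL(2,q)$ with more than $q^3-q-\frac{q^3-q}{r^3-r}+1$ members lies in one of these sets, and that this bound is exact. These results do not use the classification of finite simple groups.

Combined with that classification and with \cite{gm,mn}, they show that any finite Minkowski plane not yet known must have $\Pi(S)$ equal to the alternating or the symmetric group. Whether such a plane exists remains open.

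\begin{thebibliography}{99}

\bibitem{bonisoli}
A.~Bonisoli and P.~Quattrocchi, ``Each invertible sharply $d$-transitive finite permutation set with $d\ge4$ is a group,'' \emph{J. Algebraic Combin.}, vol.~12, pp.~241--250, 2000.

\bibitem{cameron}
P.~J. Cameron, \emph{Permutation Groups}, London Math. Soc. Student Texts, vol.~45. Cambridge University Press, 1999.

\bibitem{chen}
Y.~Chen and G.~Kaerlein, ``Eine Bemerkung \"uber endliche Laguerre- und Minkowski-Ebenen,'' \emph{Geom. Dedicata}, vol.~2, pp.~193--194, 1973.

\bibitem{fh}
W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem{gm}
T.~Grundh\"ofer and P.~M\"uller, ``Sharply $2$-transitive sets of permutations and groups of affine projectivities,'' \emph{Beitr\"age Algebra Geom.}, vol.~50, no.~1, pp.~143--154, 2009.

\bibitem{heise}
W.~Heise, ``Minkowski-Ebenen gerader Ordnung,'' \emph{J. Geom.}, vol.~5, p.~83, 1974.

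\bibitem{lorimer}
P.~Lorimer, ``Finite projective planes and sharply $2$-transitive subsets of finite groups,'' in \emph{Proc. Second Internat. Conf. Theory of Groups}, Lecture Notes in Math., vol.~372. Springer, 1974, pp.~432--436.

\bibitem{ms}
K.~Meagher and P.~Spiga, ``An Erd\H{o}s--Ko--Rado theorem for the derangement graph of $\PGL(2,q)$ acting on the projective line,'' \emph{J. Combin. Theory Ser. A}, vol.~118, pp.~532--544, 2011.

\bibitem{mn}
P.~M\"uller and G.~P. Nagy, ``On the non-existence of sharply transitive sets of permutations in certain finite groups,'' \emph{Adv. Math. Commun.}, vol.~5, no.~2, pp.~303--308, 2011.

\bibitem{onan}
M.~E. O'Nan, ``Sharply $2$-transitive sets of permutations,'' in \emph{Proc. Rutgers Group Theory Year, 1983--1984}. Cambridge University Press, 1985, pp.~63--67.

\bibitem{wilbrink}
H.~A. Wilbrink, ``Two transitive Minkowski planes,'' Mathematisch Centrum, Amsterdam, Report ZW 142/80, 1980.

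\bibitem{zassenhaus}
H.~Zassenhaus, ``Kennzeichnung endlicher linearer Gruppen als Permutationsgruppen,'' \emph{Abh. Math. Sem. Univ. Hamburg}, vol.~11, pp.~17--40, 1936.

\end{thebibliography}

\end{document}
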